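# The curvature bound for submodular minimization from the majorant at the optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer, Jegelka and Bilmes showed that their algorithm MMin-I approximates constrained monotone submodular minimization within a factor $k/(1+(k-1)(1-\kappa))$. Here $k$ is the size of an optimal set and $\kappa$ is the curvature. Known proofs combine the majorization inequality behind the algorithm with a separate lower bound on the optimum. We observe that the second ingredient is redundant: it suffices to take the algorithm's own majorant at the optimal set and sum it over singletons. We also give a short proof of the lattice-pruning theorem from the same paper. No proof relies on a cited result.

## 1. The theorem

Let $V$ be a set of $n$ elements, and let $f:2^V\to\mathbb R$ satisfy $f(\emptyset)=0$. Put
$$d_j(X)=f(X\cup\{j\})-f(X\setminus\{j\}).$$
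Throughout, $f$ is *submodular*, meaning that $d_j(X)\ge d_j(Y)$ whenever $X\subseteq Y$. For a vector $g\in\mathbb R^V$, write $g(X)=\sum_{j\in X}g(j)$.

For $Y\subseteq V$, define
$$
g_Y(j)=\begin{cases}d_j(V),& j\in Y,\\ d_j(Y),& j\notin Y.\end{cases}
$$
Write $w=g_\emptyset$, so that $w(j)=f(\{j\})$.

Let $\mathcal C\subseteq 2^V$ be a nonempty family of feasible sets. The algorithm **MMin-I** of [1] starts at $X^0=\emptyset$ and chooses
$$X^{t+1}\in\operatorname*{argmin}_{X\in\mathcal C}\ g_{X^t}(X).$$
It returns an iterate $\widehat X=X^t$ with $t\ge1$. The stopping rule will not matter.

In the *$\beta$-approximate version*, each minimization is solved within a factor $\beta\ge1$, and any step after the first is rejected if it increases $f$. The exact version has $\beta=1$ and needs no rejection rule.

The empty start is the one used in the proof in [1], and a rejection rule appears there just before Lemma 5.10. Section 4 shows that the theorem is false if either convention is dropped.

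For nondecreasing $f$, the *curvature* [6] is the least $\kappa\in[0,1]$ such that
$$d_j(V)\ge(1-\kappa)\,w(j)\qquad\text{for all }j\in V.$$
This is the usual $1-\min_j d_j(V)/w(j)$, written so as to allow $w(j)=0$.

I take the main theorem of [1] to be its approximation guarantee.

**Theorem 1** ([1, Theorem 5.9]). *Let $f$ be nondecreasing with curvature $\kappa$. Let $X^*$ minimize $f$ over $\mathcal C$, and put $k=|X^*|$. If $k\ge1$, then*
$$
f(\widehat X)\ \le\ \frac{\beta k}{1+(k-1)(1-\kappa)}\,f(X^*)\ \le\ \frac{\beta}{1-\kappa}\,f(X^*),
$$
*where the last bound is omitted if $\kappa=1$. If $k=0$, then $f(\widehat X)=0$.*

For $\beta>1$, only the weaker of these two bounds is stated in [1]. That paper's other minimization theorem is proved in Section 5. Its results on maximization are not treated here.

## 2. Previous proofs, and what is new

MMin-I is built on the majorization inequality
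$$
f(X)\le f(Y)+g_Y(X)-g_Y(Y)\qquad (X,Y\subseteq V). \tag{M}
$$
It goes back to Nemhauser, Wolsey and Fisher [4], and was used for minimization by Jegelka and Bilmes [5]. It shows that the algorithm descends and that $f(\widehat X)\le\beta w(X^*)$. The surrogate $w$ also appears in Goel et al. [7]. The substance of Theorem 1 is the comparison of $w(X^*)$ with $f(X^*)$.

**The original proof.** The paper [1] imports from Jegelka's thesis [3] an approximation bound that depends on a distinguished element. It chooses an element of maximum weight, and then uses the monotonicity of the function
$$x\mapsto \frac{x}{1+(1-\kappa)(x-1)}.$$

**The simplest previous proof I know.** This is due to the same authors [2, Lemma 3.1], whose bound is quoted in later work such as [8]. As I recall that proof, it first uses submodularity to obtain the telescoping estimate
$$
f(X)-f(\{i\})\ \ge \sum_{j\in X\setminus\{i\}}d_j(X)\qquad(i\in X).
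$$
It then sums over $i$, evaluates the double sum, and applies the definition of curvature. It gives a slightly sharper bound, with an averaged curvature. The same paper also derives curvature bounds by splitting $f$ into a modular part and a "curve-normalized" part.

**What is new.** The comparison of $w(X^*)$ with $f(X^*)$ needs no lemma of its own. It is the sum of $k$ instances of (M), taken at $Y=X^*$. The whole theorem thus follows from one inequality, applied at the empty set, at the iterates and at the optimum. Submodularity is used only to check (M).

| Proof | Estimate used in addition to (M) | Final step |
|---|---|---|
| [1] | the bound imported from [3] | extremal element and monotonicity of a rational function |
| [2] | the telescoping estimate | double counting |
| This note | none | one sum |

The theorem is elementary and the proof in [2] is already short, so the saving is modest. The idea of summing over $i$ is theirs, and the inequalities summed below are close relatives of theirs. The contribution is to recognize that the majorant already supplies these inequalities, which removes the only auxiliary estimate. I do not claim a new approximation factor.

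## 3. Proof of Theorem 1

**Proof of (M).** Move from $Y$ to $X$ one element at a time, first adding $X\setminus Y$ and then deleting $Y\setminus X$. By submodularity, adding $j$ raises $f$ by at most $d_j(Y)=g_Y(j)$, and deleting $j$ lowers $f$ by at least $d_j(V)=g_Y(j)$. So $f-g_Y$ never increases. ∎

**Proof of Theorem 1.** For $t\ge1$ the set $X^t$ is feasible, so by (M) an exact step from $X^t$ does not increase $f$. Neither does an accepted approximate step. Hence (M) at $Y=\emptyset$ gives
$$
f(\widehat X)\le f(X^1)\le w(X^1)\le\beta\,w(X^*). \tag{1}
$$
This settles the case $k=0$. For $k\ge1$, take $Y=X^*$ in (M) and sum over the $k$ singletons $X\subseteq X^*$:
$$
w(X^*)\ \le\ k f(X^*)-(k-1)\,g_{X^*}(X^*)\ \le\ k f(X^*)-(k-1)(1-\kappa)\,w(X^*). \tag{2}
$$
The second inequality is the definition of $\kappa$. Solving (2) for $w(X^*)$ and substituting in (1) gives the first bound. The second follows from $1+(k-1)(1-\kappa)\ge k(1-\kappa)$. ∎

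**Remark (the sharper form).** The same proof gives the refinement in [2]. The second supergradient of [1] is
$$
\check g_Y(j)=\begin{cases}d_j(Y),& j\in Y,\\ d_j(\emptyset),& j\notin Y.\end{cases}
$$
It also satisfies (M), as one sees by deleting first and adding afterwards. If $w(X^*)>0$, then using $\check g_{X^*}$ in (2) replaces $\kappa$ by the averaged curvature
$$1-\frac{\sum_{j\in X^*}d_j(X^*)}{w(X^*)}\ \le\ \kappa .$$

## 4. Sharpness and the two conventions

This section is not needed for the proof. It checks that Theorem 1 has been stated at full strength.

Fix $0<\kappa<1$. Put $\varphi(0)=0$, and $\varphi(s)=1+(s-1)(1-\kappa)$ for integers $s\ge1$. Partition $V$ into blocks of size at least two, give each block $P$ a price $p_P>0$, and set
$$f(X)=\sum_P p_P\,\varphi(|X\cap P|).$$
The increments of $\varphi$ are $1,1-\kappa,1-\kappa,\dots$, so $f$ is nondecreasing and submodular, with curvature $\kappa$. For $j\in P$, the value $g_Y(j)$ is $p_P$ if $Y\cap P=\emptyset$, and $(1-\kappa)p_P$ otherwise.

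Let $S$ be a block of size $k\ge2$ and price $1$. Let $a$ and $b$ lie in two further blocks, with prices $p$ and $q$ respectively. In each example below, $S$ is the optimal set.

1. **The exact factor is sharp.** Take $\mathcal C=\{S,\{a\}\}$ and $\varphi(k)<p<k$. MMin-I moves to $\{a\}$ and stays there. Its ratio $p/\varphi(k)$ tends to $k/\varphi(k)$ as $p\to k$.

2. **An arbitrary start does not suffice.** Take the same $\mathcal C$ and $k<p<k/(1-\kappa)$. A run started at $\{a\}$ stays there, and its ratio exceeds $k/\varphi(k)$.

3. **Approximate steps need a safeguard.** Take $\kappa=\tfrac12$, $\beta=2$, $k=3$, $p=6$, $q=3$ and $\mathcal C=\{S,\{a\},\{a,b\}\}$. The $g_Y$-costs of these three sets are:
   - $(3,6,9)$ at $Y=\emptyset$;
   - $(3,3,6)$ at $Y=\{a\}$;
   - $(3,3,4.5)$ at $Y=\{a,b\}$.

   So every step of the run $\emptyset,\{a\},\{a,b\},\{a,b\}$ is 2-approximate. This remains true if the nonnegative constant $f(Y)-g_Y(Y)$ is added to the costs. The run ends with value $9$, whereas $\beta f(S)/(1-\kappa)=8$.

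## 5. The pruning theorem

The other minimization theorem of [1] can also be proved by applying the algorithm at the optimum. Now $f$ is any submodular function and $\mathcal C=2^V$. One step of MMin-I and one step of MMin-II are, respectively,
$$T(Y)=\{j: g_Y(j)<0\},\qquad U(Y)=\{j:\check g_Y(j)\le0\}.$$

Thus MMin-I takes the smallest minimizer of its modular function, and MMin-II takes the largest. This agrees with the update rules in [1, Lemma 5.4]. The prose of [1] asks for the smallest minimizer in both cases, but $f\equiv0$ would then violate the inclusion $Z\subseteq B_+$ below.

Put
$$A=T(\emptyset)=\{j:d_j(\emptyset)<0\},\qquad B=U(V)=\{j:d_j(V)\le0\}.$$
A *local minimum* is a set whose value cannot be lowered by adding or deleting one element.

**Theorem 2** ([1, Theorem 5.3 and Lemma 5.5]). *The sequences $T^t(\emptyset)$ and $U^t(V)$ are constant from $t=n$ on. Their limits $A_+$ and $B_+$ are local minima. Every local minimum $Z$, and hence every global minimizer, satisfies*
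$$A\subseteq A_+\subseteq Z\subseteq B_+\subseteq B.$$

The proof in [1] first derives the add-only and delete-only forms of the iterations, and later tracks when each element entered. The extension by Mei, Zhao and Lu [9] proceeds similarly. Both steps can be skipped, because $T$ itself preserves inclusion. Monotone fixed-point iteration is classical (see Tarski [10]), and Jia [11] used it before [1] to bracket the maximizers of a supermodular profit function. I claim no novelty for that method.

**Proof.** By submodularity, $g_Y(j)$ is nonincreasing in $Y$, so $T$ preserves inclusion. Therefore
$$\emptyset\subseteq T(\emptyset)\subseteq T^2(\emptyset)\subseteq\cdots,$$
and this chain reaches a fixed point $A_+\supseteq A$ within $n$ steps. Moreover,
$$
T(Z)\subseteq Z\quad\Longrightarrow\quad A_+=T^n(\emptyset)\subseteq T^n(Z)\subseteq Z. \tag{3}
$$

The condition $T(Z)\subseteq Z$ says exactly that no addition improves $Z$. So every local minimum contains $A_+$, and no addition improves $A_+$.

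Suppose that deleting some $j$ improved $A_+$, and put $Z=A_+\setminus\{j\}$. Then $g_Z(j)>0$ and $T(Z)\subseteq T(A_+)=A_+$, so $T(Z)\subseteq Z$. This contradicts (3). Hence $A_+$ is a local minimum.

For the remaining claims, apply the above to the submodular function $f'(X)=f(V\setminus X)-f(V)$. Its local minima are the complements of those of $f$. Its supergradients satisfy $g'_{V\setminus Y}=-\check g_Y$, so its step map satisfies $T'(V\setminus Y)=V\setminus U(Y)$. Taking complements gives all the statements about $U$, $B_+$ and $B$. ∎

## References

1. R. Iyer, S. Jegelka and J. Bilmes. Fast semidifferential-based submodular function optimization. ICML 2013. Numbering follows arXiv:1308.1006.
2. R. Iyer, S. Jegelka and J. Bilmes. Curvature and optimal algorithms for learning and minimizing submodular functions. NIPS 2013. arXiv:1311.2110.
3. S. Jegelka. *Combinatorial Problems with Submodular Coupling in Machine Learning and Computer Vision.* PhD thesis, ETH Zurich, 2012. Cited as quoted in [1].
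4. G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions—I. *Mathematical Programming* 14 (1978), 265–294.
5. S. Jegelka and J. Bilmes. Submodularity beyond submodular energies: coupling edges in graph cuts. CVPR 2011.
6. M. Conforti and G. Cornuéjols. Submodular set functions, matroids and the greedy algorithm: tight worst-case bounds and some generalizations of the Rado–Edmonds theorem. *Discrete Applied Mathematics* 7 (1984), 251–274.
7. G. Goel, C. Karande, P. Tripathi and L. Wang. Approximability of combinatorial problems with multi-agent submodular cost functions. FOCS 2009.
8. R. Iyer. Robust submodular minimization with applications to cooperative modeling. arXiv:2001.09360, 2020.
9. J. Mei, K. Zhao and B.-L. Lu. On unconstrained quasi-submodular function optimization. arXiv:1408.4389, 2014.
10. A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics* 5 (1955), 285–309.
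11. P. Jia. What happens when Wal-Mart comes to town: an empirical analysis of the discount retailing industry. *Econometrica* 76 (2008), 1263–1316.
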